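\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\def\GL{\operatorname{GL}}
\def\SO{\operatorname{SO}}
\def\Ind{\operatorname{Ind}}
\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\half{\tfrac{1}{2}}

\title[The cross-ratio formula]{Modular symbols of two Eisenstein classes and the cross-ratio formula for Rankin--Selberg $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shih-Yu Chen's theorem on the Galois equivariance of cross ratios of critical Rankin--Selberg $L$-values. We enlarge the four representations by elliptic modular forms and a character until their infinitesimal characters interlace. The theorem then follows from the rationality of the modular symbol for $\GL_{N+1}\times\GL_N$ on a pair of Eisenstein classes, which we make convergent by applying one Hecke operator. The argument works directly at each critical point, and under a weaker regularity hypothesis than Chen's.
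\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Deligne's conjecture \cite{Deligne} predicts that a critical value of a motivic $L$-function is an algebraic multiple of a period. For a tensor product of two motives with given Hodge numbers, this period is a product of two factors, one for each motive \cite{Yoshida}. It therefore disappears from a cross ratio of four $L$-values. Chen \cite{Chen} formulated an automorphic version of this prediction, proved it under a regularity hypothesis, and deduced Deligne's conjecture for all symmetric powers of modular forms of weight at least $5$. In this paper we give a simpler proof of his theorem on cross ratios.

\subsection{The cross-ratio formula}

Let $\A$ be the adele ring of $\Q$. An isobaric automorphic representation $\Pi$ of $\GL_n(\A)$ is \emph{algebraic} if the infinitesimal character of $\Pi_\infty$ has its entries in $\frac{n-1}{2}+\Z$. For $\sigma\in{\rm Aut}(\C)$, put ${}^\sigma\Pi=\Pi_\infty\otimes{}^\sigma\Pi_f$. For algebraic $\Sigma$ and $\Pi$ of ranks $n$ and $n'$, a point $m_0\in\frac{n+n'}{2}+\Z$ is \emph{critical} if $L(m_0,\Sigma_\infty\times\Pi_\infty)$ and $L(1-m_0,\Sigma_\infty^\vee\times\Pi_\infty^\vee)$ are finite.

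\begin{conj}[Chen]\label{C:main}
Suppose that $\Sigma,\Sigma'$ are algebraic of rank $n$, that $\Pi,\Pi'$ are algebraic of rank $n'$, and that $\Sigma_\infty=\Sigma'_\infty$ and $\Pi_\infty=\Pi'_\infty$. If $m_0$ is critical and the denominator on the left below is non-zero, then for all $\sigma\in{\rm Aut}(\C)$,
\[
\sigma\left(\frac{L(m_0,\Sigma\times\Pi)\,L(m_0,\Sigma'\times\Pi')}{L(m_0,\Sigma\times\Pi')\,L(m_0,\Sigma'\times\Pi)}\right)
=\frac{L(m_0,{}^\sigma\Sigma\times{}^\sigma\Pi)\,L(m_0,{}^\sigma\Sigma'\times{}^\sigma\Pi')}{L(m_0,{}^\sigma\Sigma\times{}^\sigma\Pi')\,L(m_0,{}^\sigma\Sigma'\times{}^\sigma\Pi)}.
\]
\end{conj}

Suppose that $\Sigma_\infty$ is essentially tempered and cohomological. Up to a twist by a power of $|\det|$, it is then induced from discrete series of $\GL_2(\R)$ of weights $\kappa_1>\cdots>\kappa_{\lfloor n/2\rfloor}\geq2$, together with the trivial or the sign character if $n$ is odd. Let $\ell_1>\cdots>\ell_{\lfloor n'/2\rfloor}$ be the corresponding weights for $\Pi_\infty$.

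\begin{thm}\label{T:main}
Conjecture \ref{C:main} is true under the following assumptions.
\begin{itemize}
\item[(1)] $nn'$ is even.
\item[(2)] $\Sigma_\infty$ and $\Pi_\infty$ are essentially tempered and cohomological.
\item[(3)] Their coefficient systems have regular highest weights. That is, $\kappa_i-\kappa_{i+1}\geq4$ for all $i$, every $\kappa_i$ is at least $3$ if $n$ is even and at least $5$ if $n$ is odd, and the same holds for the $\ell_j$ and $n'$.
\end{itemize}
\end{thm}

This contains Chen's main theorem, both as stated in \cite[Theorem 1.2]{Chen} and in the refined form \cite[Theorem 4.3]{Chen}. The latter requires all the $\kappa_i$ and $\ell_j$ together to be at mutual distance at least $4$, $5$ or $6$, according to parities, and to be at least $3$, or at least $5$ if one of the ranks is odd. These conditions imply (3), which places no restriction on the differences $\kappa_i-\ell_j$. Chen's work was the subject of the Bourbaki lecture \cite{Harris}, and a generalization to CM fields is announced in \cite{GHL}.

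\subsection{Outline of the proof}

Like Chen, we show that the $L$-value is, as far as rationality is concerned, a function of $\Sigma$ times a function of $\Pi$. When $n=n'+1$ and the infinitesimal characters interlace, this is what the method of modular symbols gives \cite{KMS,Mahnkopf,Raghuram}, provided that the representation of the larger group is cuspidal. We remove this proviso in Theorem \ref{T:RS}.

The rest is elementary. The cross ratio does not change under the substitution
\[
(\Sigma,\Sigma';\Pi,\Pi')\longmapsto(\Sigma\boxplus A,\Sigma'\boxplus A;\,\Pi\boxplus B,\Pi'\boxplus B),
\]
as long as the new $L$-values are non-zero. We take for $A$ and $B$ sums of twisted modular forms and characters that fill the gaps in the two infinitesimal characters. Assumption (3) leaves enough room to make all the new values non-central.

The period of two Eisenstein series over $\GL_N$ diverges in general. We apply to the series on $\GL_{N+1}$ a Hecke operator of the \emph{smaller} group $\GL_N(\Q_p)$ which kills all the constant terms responsible for the divergence (Lemma \ref{L:smooth}). The resulting differential form defines a cohomology class relative to a part of the Borel--Serre boundary. In the bottom degree an Eisenstein class has at most one such lift with the same Hecke eigenvalues. The lift is therefore compatible with ${\rm Aut}(\C)$ (Proposition \ref{P:rational}).

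Chen proceeds differently. He finds one particular value of $L(s,\Sigma\times\Pi)$ in the Whittaker coefficient of an Eisenstein series on $\GL_{n+n'}$, and pairs that series with an auxiliary cusp form on $\GL_{n+n'+1}$. Both proofs rest on the standard theory of Eisenstein series and Rankin--Selberg integrals, and on theorems of Clozel, Franke and Sun. The following parts of Chen's proof are not needed here:
\begin{itemize}
\item the existence of cusp forms of large rank with prescribed archimedean component;
\item the theorem of Harder--Raghuram \cite{HR} on consecutive critical values and the duality theorem of \cite{ChenDual}, by which he reaches the other critical points;
\item the formula for the period of an isobaric sum in terms of the periods of its summands, $L$-values and Gauss sums;
\item the canonical generators of relative Lie algebra cohomology, and their comparison by means of local coefficients and the archimedean computation of Harder and Weselmann.
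\end{itemize}

Several of our devices come from earlier work. Eisenstein series on the smaller group are used in \cite{Mahnkopf,GH,GL,LLS}, often with auxiliary summands chosen to achieve interlacing. The use of non-tempered isobaric sums and of non-central auxiliary values is taken from \cite{Chen}. Removing boundary terms by Hecke operators goes back to Manin and Drinfeld \cite{Drinfeld}; compare \cite{Stevens} for Eisenstein modular symbols on $\GL_2$ and \cite{Ichino} for theta integrals. Ichino and Yamana \cite{IY} regularized the period for $\GL_{N+1}\times\GL_N$ by truncation, and the parabolic subgroups that matter below are theirs. Our passage from decaying forms to relative classes is a variant of Borel's \cite{Borel}.

Section \ref{S:coh} contains the archimedean preliminaries. In \S\,\ref{S:Eis} we construct the modular symbol and prove that it is rational. In \S\,\ref{S:proof} we evaluate it and deduce Theorem \ref{T:main}.

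\subsection{Notation}

We fix $\sigma\in{\rm Aut}(\C)$ throughout. Write $\nu=|\det|$. Parabolic induction is normalized, and $\delta_Q$ is the modulus character of $Q$. Let $U_n$ be the upper unitriangular group, let $\mathfrak g_n=\mathfrak{gl}_n(\C)$, and put
\[
K_n^\circ=\R_+\SO_n(\R),\qquad b_n=\lfloor n^2/4\rfloor .
\]
For a $(\mathfrak g_n,K_n^\circ)$-module $V$ we abbreviate $H^\bullet(\mathfrak g_n,K_n^\circ;V)$ to $H^\bullet(V)$.

Let $\psi$ be the standard character of $\Q\backslash\A$, which also defines a generic character of $U_n(\A)$. Haar measures at finite places give volume one to the integral points. We write $L^{(\infty)}$ for the finite part of an $L$-function, and $S_p(\pi)$ for the multiset of Satake parameters of $\pi$ at an unramified prime $p$.

\section{Cohomological representations}\label{S:coh}

In this section we describe the representations that we use by means of nested intervals, and we reduce their archimedean properties to the case of trivial coefficients.

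\subsection{Segments}

A \emph{segment} is an interval $\Delta=[x,y]$ with $x,y\in\half\Z$ and $y-x\in\Z_{\geq0}$. Its \emph{centre} is $\frac{x+y}{2}\in\half\Z$. If $x<y$, let $D_\Delta$ be the discrete series of $\GL_2(\R)$ of weight $y-x+1$, trivial on $\R_+$, twisted by $\nu^{(x+y)/2}$. If $x=y$, let $D_\Delta$ be one of the characters $\nu^x$ and ${\rm sgn}\cdot\nu^x$ of $\R^\times$; the choice is part of the data. A \emph{chain} is a finite family of segments such that, of any two, one lies in the interior of the other.

A representation $\pi$ of $\GL_n(\R)$ is \emph{nested} if it is induced, in some order, from the $D_\Delta$ of a chain whose endpoints are all congruent modulo $\Z$. Its infinitesimal character is the set of these $n$ endpoints, so one of $\pi$ and $\pi\nu^{1/2}$ is algebraic. If $\pi$ is algebraic, let $F$ be the irreducible algebraic representation with the same infinitesimal character, and call $M=F^\vee$ the \emph{coefficient module} of $\pi$. It is defined over $\Q$. The representations in assumption (2) of Theorem \ref{T:main} are the algebraic nested ones whose segments are concentric.

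\begin{lemma}\label{L:translation}
Let $\pi$ be algebraic and nested.
\begin{itemize}
\item[(1)] $\pi$ is irreducible and independent of the order of induction. There is a tempered nested representation $\pi^0$ with trivial coefficient module such that $\pi$ is the summand of $\pi^0\otimes F$ on which the generalized infinitesimal character is that of $F$.
\item[(2)] $H^i(\pi\otimes M)=0$ for $i<b_n$, and each character of the component group of $\GL_n(\R)$ occurs at most once in $H^{b_n}(\pi\otimes M)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu$ be the highest weight of $F$, and put $\rho_i=\frac{n+1}{2}-i$. The segments of $\pi$ are $\Delta_i=[\mu_{n+1-i}-\rho_i,\,\mu_i+\rho_i]$ for $i\leq\frac{n+1}{2}$. Let $F_i$ be the representation of $\GL_2$ of highest weight $(\mu_i,\mu_{n+1-i})$, or the character $t\mapsto t^{\mu_i}$ if $\rho_i=0$. Then $D_{\Delta_i}$ is a subquotient of $D_{[-\rho_i,\rho_i]}\otimes F_i$, for the appropriate sign when $\rho_i=0$.

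Let $\pi^0$ be induced from the $D_{[-\rho_i,\rho_i]}$. Since it is unitarily induced, it is irreducible and independent of the order. The highest weight of $\bigotimes_iF_i$ is an extremal weight of $F$, so $\bigotimes_iF_i$ is a subquotient of the restriction of $F$ to the inducing parabolic subgroup. Hence $\pi$ is a subquotient of the summand of $\pi^0\otimes F$ described in (1).

By the translation principle \cite[Chapter VII]{KV}, forming this summand is an equivalence between the categories of modules with the generalized infinitesimal characters of $\C$ and of $F$. Its inverse is defined in the same way using $M$. The summand is therefore irreducible, which proves (1). Wigner's lemma now gives $H^\bullet(\pi\otimes M)=H^\bullet(\pi^0)$, and for $\pi^0$ assertion (2) is well known (see \cite[Lemme 3.14]{Clozel} and \cite[\S\,1]{Sun}).
\end{proof}

\subsection{The archimedean modular symbol}\label{SS:arch}

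Let $G=\GL_{N+1}$ and $H=\GL_N$, with $H$ embedded by $h\mapsto{\rm diag}(h,1)$. A pair $(\tau_\infty,\eta_\infty)$ of nested representations of $G(\R)$ and $H(\R)$ is \emph{interlaced} if their respective endpoints $x_i$ and $y_j$ satisfy
\[
x_1>y_1>x_2>\cdots>y_N>x_{N+1},\qquad x_i-y_j\in\half+\Z .
\]
Suppose moreover that $\tau_\infty$, and hence $\eta_\infty$, is algebraic. Let $M$ and $M'$ be the coefficient modules of $\tau_\infty$ and $\eta_\infty^\vee$. By the branching law there is a non-zero $H$-invariant functional $\phi$ on $M\otimes M'$, defined over $\Q$.

Put $d=b_{N+1}+b_N=\dim H(\R)/\SO_N(\R)$, and fix an invariant volume form on this quotient. For an $H(\R)$-invariant functional $\lambda$ on $\tau_\infty\otimes\eta_\infty^\vee$, restriction to the diagonal followed by $\lambda\otimes\phi$ gives a pairing
\[
\lambda_*:H^{b_{N+1}}(\tau_\infty\otimes M)\otimes H^{b_N}(\eta_\infty^\vee\otimes M')\longrightarrow H^d(\mathfrak g_N,\SO_N(\R);\C)=\C .
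\]
Here invariant functionals are understood to be continuous on the Casselman--Wallach completion. They form a space of dimension at most one \cite{AG,SZ}.

Sun's theorem \cite[Theorem A]{Sun}, in the case of tempered representations with trivial coefficient modules, states that there is a $\lambda$ with $\lambda_*\neq0$. The following extension is contained in \cite{JLS}. We include a short deduction, which uses translation as do \cite{Sun,LLS,JLS}.

\begin{lemma}\label{L:nonzero}
If $\lambda\neq0$, then $\lambda_*\neq0$.
\end{lemma}

\begin{proof}
We work with the group $G\times H$. Put $\mathbf M=M\otimes M'$, $\mathbf F=\mathbf M^\vee$ and $V=\tau_\infty\otimes\eta_\infty^\vee$. By Lemma \ref{L:translation}, $V$ is a summand of $V^0\otimes\mathbf F$, where $V^0$ is tempered with trivial coefficient module. Let $\lambda^0$ be Sun's functional on $V^0$.

View $\phi$ as a vector in $\mathbf F^H$. By complete reducibility, there is an $H$-invariant functional $\phi^*$ on $\mathbf F$ with $\phi^*(\phi)=1$. The composite
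\[
V^0\xrightarrow{\ v\,\mapsto\,v\otimes{\rm id}\ }V^0\otimes\mathbf F\otimes\mathbf M\xrightarrow{\ \lambda^0\otimes\phi^*\otimes\phi\ }\C
\]
equals $\lambda^0$, so the second arrow induces a non-zero map on $H^d$. By Wigner's lemma $H^d(V^0\otimes\mathbf F\otimes\mathbf M)=H^d(V\otimes\mathbf M)$, and by the K\"unneth formula this is the source of $\lambda_*$. Thus the invariant functional $(\lambda^0\otimes\phi^*)|_V$ induces a non-zero pairing. By uniqueness it is a multiple of $\lambda$.
\end{proof}

\subsection{Isobaric sums}\label{SS:isobaric}

Let $\tau=\pi_1\boxplus\cdots\boxplus\pi_k$ be an isobaric sum of cuspidal representations, which we call its \emph{blocks}. We say that $\tau$ is \emph{nested} if each $\pi_{i,\infty}$ is nested with concentric segments, and the segments of all the blocks together form a chain with congruent endpoints. Then $\tau_\infty$ is nested. Write $c(\pi_i)$ for the centre of the segments of $\pi_i$, so that $\pi_i\nu^{-c(\pi_i)}$ is unitary. The segments of a chain have different lengths, so no block is a twist of another.

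Suppose that the endpoints lie in $e+\Z$. Clozel's theorem \cite[Th\'eor\`eme 3.13]{Clozel} states that the conjugates of a regular algebraic cuspidal representation are cuspidal automorphic. Applying it to an algebraic twist of a block $\pi$, we obtain a cuspidal representation $\pi^\sigma$ with the same archimedean component, the same unramified primes, and
\begin{equation}\label{E:Satake}
S_p(\pi^\sigma)=\{p^{-e}\sigma(p^ez):z\in S_p(\pi)\}.
\end{equation}
Put $\tau^\sigma=\pi_1^\sigma\boxplus\cdots\boxplus\pi_k^\sigma$. This operation commutes with $\boxplus$, with contragredients, and with twisting by $\nu^{1/2}$. For $e=\frac{n-1}{2}$, the rule \eqref{E:Satake} describes the usual $\sigma$-conjugation of unramified representations of $\GL_n(\Q_p)$. For the representations in Theorem \ref{T:main} we have $\Sigma^\sigma={}^\sigma\Sigma$, since unnormalized induction commutes with $\sigma$.

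\section{Eisenstein cohomology classes}\label{S:Eis}

The goal of this section is Proposition \ref{P:rational}, on the rationality of the modular symbol of two Eisenstein classes. We begin with some standard facts.

\subsection{Eisenstein series}\label{SS:Eis}

Let $\tau=\pi_1\boxplus\cdots\boxplus\pi_k$ be algebraic and nested of rank $n$, ordered so that $c(\pi_1)\geq\cdots\geq c(\pi_k)$. Put
\[
I(\tau)=\Ind_{P(\A)}^{\GL_n(\A)}(\pi_1\otimes\cdots\otimes\pi_k)=\tau_\infty\otimes I_f(\tau),\qquad I_f(\tau)=\textstyle\bigotimes'_qI_q(\tau).
\]

\smallskip\noindent
(E1) \emph{The Eisenstein series and intertwining operators are holomorphic at this inducing datum.} Indeed, each intertwining operator is a product of rank-one operators evaluated in the closed right half-plane. These have no pole there, because no block is a twist of another \cite[\S\,IV.3]{MW95}. We obtain a map $E$ from $I(\tau)$ to the space of automorphic forms.

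\smallskip\noindent
(E2) \emph{The constant term of such a series along a maximal parabolic subgroup is a finite sum of terms, each induced from Eisenstein series on the Levi subgroup attached to a partition $\tau=\tau'\boxplus\tau''$ of the blocks} \cite[II.1.7]{MW95}.

\smallskip\noindent
(E3) \emph{The Whittaker coefficient of $E$ is not identically zero.} It is a finite product of local Jacquet integrals, which are non-zero functionals, divided by the finite number $\prod_{i<j}L^S(1,\pi_i\times\pi_j^\vee)$ \cite[Chapter 3 and \S\,7.1]{Shahidi10}. Fix a Whittaker model $v\mapsto W_v$ of $\tau_\infty$. The Whittaker function of $E(v\otimes f)$ is then $W_vW_f$, where $f\mapsto W_f(1)$ is a non-zero Whittaker functional on $I_f(\tau)$. By Rodier's theorem such a functional is unique up to a scalar, and $W_f$ is a product of local Whittaker functions when $f$ is a pure tensor.

\smallskip\noindent
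(E4) \emph{Each $I_q(\tau)$ is a standard module.} Indeed, $\pi_{i,q}$ is induced from essentially square-integrable representations whose exponents differ from $c(\pi_i)$ by less than $\half$ (cf.\ \cite{JS1}). So two exponents of $I_q(\tau)$ that are out of order differ by less than $1$. The product of the two corresponding factors is irreducible \cite[Theorem 9.7]{Zelevinsky}, so they may be interchanged when adjacent.

\subsection{Cohomology in the bottom degree}\label{SS:bottom}

For a neat open compact subgroup $K\subset\GL_n(\A_f)$, let
\[
X=X_K=\GL_n(\Q)\backslash\GL_n(\A)/K_n^\circ K .
\]
Its Borel--Serre compactification $\overline X$ is a compact manifold with corners \cite{BS}. It has strata $\partial_QX$ indexed by the standard parabolic subgroups $Q$, with $\partial_{\GL_n}X=X$. We take the cohomology of these spaces with coefficients in the complex local system defined by the coefficient module $M$ of $\tau_\infty$. Since $M$ is defined over $\Q$, the automorphism $\sigma$ acts on it.

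For a Hecke module $V$, let $V[\tau]$ consist of the vectors which, for almost all $q$, are generalized eigenvectors of the spherical Hecke algebra at $q$ with parameter $S_q(\tau)$. By \eqref{E:Satake}, $\sigma$ carries the $\tau$-part of cohomology onto the $\tau^\sigma$-part. Part (2) of the next proposition is known (cf.\ \cite{Grobner,LLS,Chen}).

\begin{prop}\label{P:bottom}
\leavevmode
\begin{itemize}
\item[(1)] $H^i(\partial_QX)[\tau]=0$ for all $Q$ and all $i<b_n$.
\item[(2)] $E$ induces an isomorphism $H^{b_n}(\tau_\infty\otimes M)\otimes I_f(\tau)\cong\varinjlim_KH^{b_n}(X_K)[\tau]$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\cA_Q$ be the space of automorphic forms on $U_Q(\A)Q(\Q)\backslash\GL_n(\A)$ on which $\R_+$ acts as on $\tau_\infty$, where $U_Q$ is the unipotent radical. Then
\[
H^\bullet(\partial_QX)=H^\bullet(\cA_Q\otimes M)^K .
\]
For $Q=\GL_n$ this is Franke's theorem \cite[Theorem 18]{Franke}. In general both sides are induced from the corresponding groups for the Levi subgroup, with coefficients in $H^\bullet({\rm Lie}\,U_Q,M)$ (see \cite[\S\,4.2]{HR} and \cite[III.3.3]{BW}), and Franke's theorem applies to the Levi subgroup.

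An element of $\cA_Q$ is determined by the cuspidal components of its constant terms \cite[I.3.7]{MW95}. These lie in sums of spaces $\Ind_{P'}^{\GL_n}(\pi'\otimes\C[\mathfrak a_{P'}])$, where $\pi'$ is cuspidal and $\mathfrak a_{P'}$ is the Lie algebra of the split centre of the Levi subgroup modulo $\R_+$. The blocks of an isobaric sum are determined by almost all of its Satake parameters \cite[Theorem 4.4]{JS2}. So for elements of $\cA_Q[\tau]$, each $\pi'$ is a permutation of $\pi=\bigotimes_i\pi_i$. By Lemma \ref{L:translation}(1), $\cA_Q[\tau]$ is therefore a union of modules of finite length at infinity all of whose constituents are $\tau_\infty$. Assertion (1) follows from Lemma \ref{L:translation}(2).

By \cite[Theorem 1.4]{FS} and (E1), $\cA_{\GL_n}[\tau]$ is spanned by the derivatives of the Eisenstein series with respect to the inducing parameter at the datum $\pi$. The blocks are distinct, so the $\pi$-component of the constant term along $P$ of such a derivative is the same derivative of the section. Hence
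\[
\cA_{\GL_n}[\tau]\cong\Ind_P^{\GL_n}(\pi\otimes\C[\mathfrak a_P]),
\]
and $E$ corresponds to the inclusion of the constant polynomials. For a locally nilpotent $\mathfrak a_P$-module $R$, Shapiro's lemma and the K\"unneth formula give, as in \cite[III.3.3]{BW}, a functorial isomorphism
\[
H^\bullet\big(\Ind_P^{\GL_n}(\pi\otimes R)\otimes M\big)\cong C^\bullet\otimes H^\bullet(\mathfrak a_P,R)
\]
with $C^\bullet$ independent of $R$. The case $R=\C$ shows that $C^i=0$ for $i<b_n$. So in degree $b_n$ only $H^0(\mathfrak a_P,R)$ contributes. Since $H^0(\mathfrak a_P,\C[\mathfrak a_P])=\C$, assertion (2) follows.
\end{proof}

Let $\xi$ be a cocycle whose class in $H^{b_n}(\tau_\infty\otimes M)$ is a non-zero eigenvector of the component group of $\GL_n(\R)$. For $f\in I_f(\tau)$, let $\omega_f=E(\xi\otimes f)$, a closed differential form on $X_K$ for small $K$. We use the same $\xi$ for $\tau^\sigma$. The action of $\sigma$ commutes with $\GL_n(\A_f)$ and with the component group. By Proposition \ref{P:bottom}(2) and Lemma \ref{L:translation}(2), there is thus a $\sigma$-linear $\GL_n(\A_f)$-equivariant bijection
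\begin{equation}\label{E:conj}
I_f(\tau)\longrightarrow I_f(\tau^\sigma),\quad f\longmapsto f^\sigma,\qquad\text{characterized by}\quad\sigma[\omega_f]=[\omega_{f^\sigma}].
\end{equation}

\subsection{Killing the constant terms}

From now on $n=N+1$, and $G$ and $H$ are as in \S\,\ref{SS:arch}. Let $p$ be a prime at which $\tau$ is unramified. For $T$ in the spherical Hecke algebra of $H(\Q_p)$, let $\widehat T$ be its Satake transform. This is the symmetric Laurent polynomial in $N$ variables whose value at $S_p(\rho)$ is the eigenvalue of $T$ on an unramified representation $\rho$.

\begin{definition}
We say that $T$ \emph{smooths} $\tau$ if $\widehat T$ vanishes at every multiset that contains $S_p(\pi\nu^{1/2})$ or $S_p(\pi\nu^{-1/2})$ for some block $\pi$ of $\tau$.
\end{definition}

The endpoints of $\pi\nu^{\pm1/2}$ lie in $\frac{N-1}{2}+\Z$. So by \eqref{E:Satake}, if $T$ smooths $\tau$, then $T^\sigma=\sigma\circ T$ smooths $\tau^\sigma$.

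Let $e_1,\dots,e_{N+1}$ be the standard basis. Call a subspace of $\Q_p^{N+1}$ \emph{special} if it is contained in $\langle e_1,\dots,e_N\rangle$ or contains $e_{N+1}$. The group $H(\Q_p)$ preserves this property. For a proper non-zero subspace $V\subset\Q^{N+1}$, let $Q_V$ be its stabilizer in $G$, and put $V_p=V\otimes\Q_p$.

\begin{lemma}\label{L:smooth}
Suppose that $T$ smooths $\tau$ and that $f\in I_f(\tau)$ is fixed by $G(\Z_p)$. Let $v\in\tau_\infty$ and $\varphi=E(v\otimes Tf)$. Then the constant term $\varphi_{Q_V}$ vanishes at every $g\in G(\A)$ for which $g_p^{-1}V_p$ is special.
\end{lemma}

\begin{proof}
We may replace $(V,g)$ by $(\gamma V,\gamma g)$ with $\gamma\in G(\Q)$. So we may assume that $V=\langle e_1,\dots,e_k\rangle$ if $g_p^{-1}V_p$ is special of the first kind, and that $V=\langle e_{k+1},\dots,e_{N+1}\rangle$ if it is of the second kind. Here $1\leq k\leq N$. Put $Q=Q_V$. The group $H(\Z_p)$ is transitive on the special subspaces of given kind and dimension, and it fixes $\varphi$. Hence we may assume that $g_p\in Q(\Q_p)$.

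The Levi subgroups of $Q$ and $Q\cap H$ are $\GL_k\times\GL_{N+1-k}$ and $L=\GL_k\times\GL_{N-k}$. For $m=(m_1,m_2)\in L(\Q_p)$ we have $\delta_Q(m)=\delta_{Q\cap H}(m)\,\nu(m_1)^{\pm1}$, with the sign depending on the kind. Let $\varphi'$ be one of the terms of $E(v\otimes f)_Q$ in (E2), and let $\tau'$ be its part of rank $k$. The Iwasawa decomposition of $H(\Q_p)$ gives
\[
(T\varphi')(g)=\int_{L(\Q_p)}T^L(m)\cdot\nu(m_1)^{\pm1/2}\,\delta_Q(m)^{-1/2}\varphi'(gm)\,dm ,
\]
where $T^L$ is the element of the spherical Hecke algebra of $L$ with Satake transform $\widehat T$. As a function of $m_1$, the factor following $T^L(m)$ is a Hecke eigenfunction with parameter $S_p(\tau'\nu^{\pm1/2})$. Since $\tau'$ contains a block, $\widehat T$ vanishes identically when its first $k$ variables are set equal to this parameter. So the integral over $m_1$ is zero.
\end{proof}

\subsection{Rationality of the modular symbol}\label{SS:symbol}

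Let $\eta$ be a nested automorphic representation of rank $N$ such that $(\tau_\infty,\eta_\infty)$ is interlaced. We apply \S\S\,\ref{SS:Eis}--\ref{SS:bottom} also to $\eta^\vee$, with a cocycle $\xi'$ and with $\overline\psi$ in place of $\psi$.

Let $T$ and $f$ be as in Lemma \ref{L:smooth}, and let $f'\in I_f(\eta^\vee)$. Choose a neat subgroup $K=\prod_qK_q$ of $G(\A_f)$ fixing $Tf$, and an open subgroup $K'\subset K\cap H(\A_f)$ fixing $f'$. The oriented $d$-dimensional manifold
\[
Y=H(\Q)\backslash H(\A)/\SO_N(\R)K'
\]
has a natural map $j:Y\to X=X_K$. We pull $\omega_{f'}$ back to $Y$ and put
\[
\cP(Tf,f')={\rm vol}(K')\int_Y\phi\,(j^*\omega_{Tf}\wedge\omega_{f'}).
\]
Since $(Tf)^\sigma=T^\sigma f^\sigma$, the same definition applies to $(Tf)^\sigma$ and $f'^\sigma$.

\begin{prop}\label{P:rational}
The functions $E(v\otimes Tf)$ are rapidly decreasing on $H(\Q)\backslash H(\A)$, including in the central direction. In particular the integral converges. Moreover,
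\[
\sigma\big(\cP(Tf,f')\big)=\cP\big((Tf)^\sigma,f'^\sigma\big).
\]
\end{prop}

\begin{proof}
We first recall the charts of $\overline X$. Fix a basis of $\Q^{N+1}$, with associated flag $V_1\subset\cdots\subset V_N$, and fix $g\in G(\A_f)$. In this basis, write the archimedean variable modulo $\R_+{\rm O}_{N+1}(\R)$ as $u\cdot{\rm diag}(a_1,\dots,a_{N+1})$, with $u$ unitriangular and $a_i>0$. Then $u$ and the ratios $t_k=a_{k+1}/a_k$, now allowed to range over $[0,\infty)$, are local coordinates on $\overline X$. The locus $t_k=0$ belongs to the closed boundary face attached to the pair $(V_k,gK)$. These charts cover $\overline X$.

\smallskip
\emph{Step 1: a partial compactification.} Call a pair $(V,gK)$ \emph{good} if $g_p^{-1}V_p$ is special for some representative $g$ of the coset. This notion is $G(\Q)$-invariant and depends only on $V$ and $g_pK_p$. Let $X^+$ be the open subset of $\overline X$ obtained by deleting the closed faces of all pairs that are not good. It is a manifold with corners with interior $X$, and it is stable under the Hecke correspondences prime to $p$. We claim that
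\begin{equation}\label{E:inj}
H^{b_{N+1}}(X^+,\partial X^+)[\tau^\sigma]\longrightarrow H^{b_{N+1}}(X)[\tau^\sigma]\quad\text{is injective.}
\end{equation}

To see this, cover $\partial X^+$ by the closed sets $Z_1,\dots,Z_N$, where $Z_k$ is the intersection of $X^+$ with the faces having $\dim V=k$. Any intersection of the $Z_k$ is a manifold with corners. It is homotopy equivalent to its interior, which is a Hecke-stable union of components of some $\partial_QX$. By Proposition \ref{P:bottom}(1) and the Mayer--Vietoris spectral sequence, $H^i(\partial X^+)[\tau^\sigma]=0$ for $i<b_{N+1}$. The long exact sequence of the pair gives \eqref{E:inj}.

\smallskip
\emph{Step 2: the relative class.} For any automorphic form $\varphi$ and any bounded part of a chart, there is an $r_0$ such that
\[
|\varphi-\varphi_{Q_{V_k}}|\ll_r t_k^{\,r}\,(t_1\cdots t_N)^{-r_0}\qquad\text{for all $k$ and all $r>0$}
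\]
\cite[Lemma I.2.10]{MW95}. Take $\varphi=E(v\otimes Tf)$, and consider a point of $\partial X^+$. If $t_k$ vanishes at this point, then $(V_k,gK)$ is good, so $\varphi_{Q_{V_k}}$ vanishes throughout the chart by Lemma \ref{L:smooth}. The other $t_k$ are bounded below near the point. Hence $\varphi=O((t_1\cdots t_N)^r)$ near the point, for every $r$.

The same bound holds for the right derivatives of $\varphi$, which are functions of the same kind. The passage from invariant frames to coordinate frames, and to a flat frame of the local system, costs only fixed powers of the $t_k$. Therefore $\omega_{Tf}$ extends to a smooth form on $X^+$ that vanishes to infinite order along $\partial X^+$.

Forms that vanish to infinite order along the boundary give a fine resolution of the extension by zero of the local system from $X$ to $X^+$. Indeed, at a boundary point where $t_k=0$, integration in $t_k$ from $0$ is a contracting homotopy. The subcomplex of forms that vanish in a neighbourhood of the boundary is another such resolution. So $\omega_{Tf}$ defines a class
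\[
[\omega_{Tf}]^+\in H^{b_{N+1}}(X^+,\partial X^+),
\]
and we can write $\omega_{Tf}=\omega_0+d\theta$, where $\omega_0$ vanishes near $\partial X^+$ and $\theta$ vanishes to infinite order along it. The class lies in the $\tau$-part, since the form $\omega_{Tf}$ is itself a Hecke eigenvector.

The same construction applies to $(Tf)^\sigma$, with the same $X^+$. By \eqref{E:conj} and \eqref{E:inj},
\begin{equation}\label{E:lift}
\sigma[\omega_{Tf}]^+=[\omega_{(Tf)^\sigma}]^+ .
\end{equation}

\smallskip
\emph{Step 3: the position of $Y$.} By reduction theory, $Y$ is covered by elements $h=uakh_f$. Here $u$ lies in a compact subset of $U_N(\R)$, $k\in{\rm O}_N(\R)$, $h_f$ lies in a finite subset of $H(\A_f)$, and $a={\rm diag}(a_1,\dots,a_N)$ is positive with $a_{i+1}/a_i$ bounded above. Let $l$ be the largest index with $a_l\geq1$, or $l=0$ if there is none. In the basis
\[
e_1,\dots,e_l,\,e_{N+1},\,e_{l+1},\dots,e_N,
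\]
the element $u$ is still unitriangular and $a$ becomes ${\rm diag}(a_1,\dots,a_l,1,a_{l+1},\dots,a_N)$. So $j(h)$ lies in a bounded part of the chart attached to this basis and to $h_f$.

Every member of the associated flag is special, so all the faces of this chart are good. Hence $j(Y)$ has compact closure in $X^+$. Moreover, one of the diagonal entries is $1$, so
\begin{equation}\label{E:norm}
\max_i\,(a_i,a_i^{-1})\ll(t_1\cdots t_N)^{-1}.
\end{equation}
It follows from Step 2 that $E(v\otimes Tf)$, $j^*\omega_{Tf}$ and $j^*\theta$ are rapidly decreasing on $H(\Q)\backslash H(\A)$.

\smallskip
\emph{Step 4: conclusion.} The group $H^\bullet(X^+,\partial X^+)$ is the cohomology of $X$ with supports in the subsets of $X$ that are closed in $X^+$. Such a subset meets the closure of $j(Y)$ in a compact subset of $X$, so its preimage in $Y$ is compact by \eqref{E:norm}. We thus obtain a map $j^*:H^\bullet(X^+,\partial X^+)\to H_c^\bullet(Y)$, defined over $\Q$, which sends $[\omega_{Tf}]^+$ to the class of $j^*\omega_0$.

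The form $\omega_{f'}$ is closed and of moderate growth, so $\phi(j^*\theta\wedge\omega_{f'})$ and its differential are rapidly decreasing. By Stokes' theorem (cf.\ \cite[\S\,5]{Borel}), the differential has integral zero. Hence
\[
\cP(Tf,f')={\rm vol}(K')\int_Y\phi\,\big(j^*[\omega_{Tf}]^+\cup[\omega_{f'}]\big).
\]
The cup product, $\phi$ and integration on $H^d_c(Y,\C)$ are defined over $\Q$, and ${\rm vol}(K')$ is rational. The proposition follows from \eqref{E:lift}, together with \eqref{E:conj} for $f'$.
\end{proof}

\section{Proof of the main result}\label{S:proof}

We now express the modular symbol as an $L$-value and remove the interlacing condition.

\subsection{Rankin--Selberg $L$-functions}

For nested automorphic representations $\tau$ and $\eta$ of any ranks, put
\[
\cL(\tau,\eta)=L^{(\infty)}(\half,\tau\times\eta^\vee).
\]
Call $(\tau,\eta)$ a \emph{critical pair} if the endpoints of $\tau$ and of $\eta$ lie in different classes modulo $\Z$ and their segments together form a chain. An interlaced pair is critical.

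\begin{lemma}\label{L:critical}
Suppose that the endpoints of $\tau$ and $\eta$ lie in different classes modulo $\Z$, and that the ranks are not both odd.
\begin{itemize}
\item[(1)] The pair is critical if and only if $L(\half,\tau_\infty\times\eta_\infty^\vee)$ and $L(\half,\tau_\infty^\vee\times\eta_\infty)$ are finite.
\item[(2)] In that case $L(s,\tau\times\eta^\vee)$ is entire. If moreover no block of $\tau$ has the same centre as a block of $\eta$, then $\cL(\tau,\eta)\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $[x,y]$ and $[x',y']$ be segments of $\tau$ and $\eta$. They are not both points. The parameter of $D_{[x,y]}\times D_{[x',y']}^\vee$ is the representation induced from the character $z^{x-x'}\bar z^{\,y-y'}$ of $\C^\times$, plus the one induced from $z^{x-y'}\bar z^{\,y-x'}$ if neither segment is a point. The character $z^a\bar z^{\,a'}$ has $L$-factor $\Gamma_\C(s+\max(a,a'))$. For $a,a'\in\half+\Z$, this factor and that of the inverse character are both finite at $\half$ exactly when $aa'<0$. Now $(x-x')(y-y')<0$ says that one segment lies in the interior of the other, and it implies $(x-y')(y-x')<0$. This proves (1).

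For (2), let $\pi$ and $\pi'$ be blocks of $\tau$ and $\eta$. They are not twists of each other, so $L(s,\pi\times\pi'^\vee)$ is entire \cite{MW89}. In the unitary normalization it is evaluated at $\half+c(\pi)-c(\pi')$. If the centres differ, this point is at least $1$ or at most $0$. The completed $L$-function does not vanish there, by \cite{JS1,Shahidi81} and the functional equation, and its archimedean factor is finite by (1).
\end{proof}

For a critical pair in which no block of $\tau$ has the centre of a block of $\eta$, we may therefore define
\[
R(\tau,\eta)=\sigma\big(\cL(\tau,\eta)\big)\big/\cL(\tau^\sigma,\eta^\sigma)\in\C^\times .
\]
This ratio is multiplicative for $\boxplus$ in each variable, and $R(\tau,\eta)=R(\eta^\vee,\tau^\vee)$.

\subsection{Critical values for $\GL_{N+1}\times\GL_N$}

We say that $(\tau,\eta)$ is \emph{separated at $p$} if both are unramified at $p$ and, for every block $\pi$ of $\tau$, neither of the multisets $S_p(\pi\nu^{\pm1/2})$ is contained in $S_p(\eta)$.

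\begin{thm}\label{T:RS}
Fix an interlaced pair $(\tau_\infty,\eta_\infty)$. To the nested automorphic representations $\tau$ and $\eta$ with these archimedean components one can attach numbers $\alpha(\tau),\beta(\eta)\in\C^\times$ such that
\[
\sigma\big(\cL(\tau,\eta)\big)=\alpha(\tau)\,\beta(\eta)\,\cL(\tau^\sigma,\eta^\sigma)
\]
whenever $(\tau,\eta)$ is separated at some prime.
\end{thm}

\begin{proof}
After twisting both representations by $\nu^{1/2}$ if necessary, we may assume that they are algebraic. At each place $w$, consider the zeta integral
\[
Z_w(s,W,W')=\int_{U_N(\Q_w)\backslash H(\Q_w)}W(h)W'(h)\,\nu(h)^{s-1/2}\,dh .
\]

At infinity, $Z_\infty(s,\cdot,\cdot)$ is the local $L$-factor times an entire family of continuous functionals, none of which is zero \cite{Jacquet,CPS}. By Lemma \ref{L:critical}(1), $\lambda=Z_\infty(\half,\cdot,\cdot)$ is thus a non-zero invariant functional. By Lemma \ref{L:nonzero} we can choose the cocycles $\xi$ and $\xi'$, depending only on $(\tau_\infty,\eta_\infty)$, so that
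\[
z_\infty:=\lambda_*(\xi\otimes\xi')\neq0 .
\]

At a finite place $q$, the representations $I_q(\tau)$ and $I_q(\eta^\vee)$ are standard modules by (E4). Their zeta integrals therefore span the fractional ideal $L(s,\tau_q\times\eta_q^\vee)\,\C[q^{\pm s}]$ \cite[Theorem 2.7 and Proposition 9.4]{JPSS}. If both are unramified, the Whittaker functions of their spherical vectors do not vanish at the identity \cite{CS}, and after normalization their integral is the $L$-factor \cite{JS2}. Hence
\[
\Lambda(f,f')=\prod_q\frac{Z_q(s,W_{f,q},W_{f',q})}{L(s,\tau_q\times\eta_q^\vee)}\bigg|_{s=1/2}
\]
defines an $H(\A_f)$-invariant bilinear form on $I_f(\tau)\times I_f(\eta^\vee)$. It is non-zero on some pair of vectors that are spherical at all the primes where $\tau$ and $\eta$ are unramified.

\smallskip
\emph{Definition of the constants.} Let $u\in\widehat\Z^\times$ be such that $\sigma(\psi(x))=\psi(ux)$ for $x\in\A_f$, and put $h_\sigma={\rm diag}(u^{-N},\dots,u^{-1})\in H(\widehat\Z)$. The map $f^\sigma\mapsto\sigma(W_f(h_\sigma))$ is a non-zero Whittaker functional on $I_f(\tau^\sigma)$, and similarly for $\eta^\vee$. By the uniqueness in (E3), there are non-zero constants $\alpha_0(\tau)$ and $\beta(\eta)$ such that
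\[
W_{f^\sigma}(g)=\alpha_0(\tau)\,\sigma\big(W_f(h_\sigma g)\big),\qquad
W_{f'^\sigma}(h)=\beta(\eta)\,\sigma\big(W_{f'}(h_\sigma h)\big).
\]
In particular, the operation $W\mapsto\sigma(W(h_\sigma\,\cdot\,))$ carries the local Whittaker models of $\tau$ and $\eta^\vee$ onto those of their conjugates.

Each $Z_q$ is a Laurent series in $q^{1/2-s}$ whose coefficients are finite rational linear combinations of values $W(h)W'(h)$. The substitution $h\mapsto h_\sigma^{-1}h$ shows that the operation above acts on these coefficients by $\sigma$. It therefore acts in the same way on the normalized generator of the fractional ideal, which is the $L$-factor. Thus
\begin{equation}\label{E:Lambda}
\Lambda(f^\sigma,f'^\sigma)=\alpha_0(\tau)\,\beta(\eta)\,\sigma\big(\Lambda(f,f')\big)\qquad\text{for all $f$ and $f'$.}
\end{equation}

\smallskip
\emph{Evaluation of the symbol.} Suppose that $(\tau,\eta)$ is separated at $p$. The multisets of size $N$ that contain one of the $S_p(\pi\nu^{\pm1/2})$ form a Zariski closed set, and $S_p(\eta)$ is not in it. So there is a $T$ which smooths $\tau$ and satisfies $\widehat T(S_p(\eta))=1$. Choose $f$ and $f'$, spherical at $p$, with $\Lambda(f,f')\neq0$. By the invariance of $\Lambda$,
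\[
\Lambda(Tf,f')=\widehat T(S_p(\eta))\,\Lambda(f,f')\neq0 .
\]

Let $\varphi=E(v\otimes Tf)$ and $\varphi'=E(v'\otimes f')$. The mirabolic subgroup of $G$ preserves $\langle e_1,\dots,e_N\rangle$, so by Lemma \ref{L:smooth} the restriction of $\varphi$ to it is cuspidal. This is the only use of cuspidality in the Fourier expansion of Piatetski-Shapiro and Shalika \cite[Lecture 4]{Cogdell}. Hence
\[
\varphi(h)=\sum_{\gamma\in U_N(\Q)\backslash H(\Q)}(W_vW_{Tf})(\gamma h),\qquad h\in H(\A).
\]
For ${\rm Re}(s)\gg0$, the usual unfolding \cite[Lecture 5]{Cogdell} now shows that $\int_{H(\Q)\backslash H(\A)}\varphi\varphi'\nu^{s-1/2}\,dh$ is the product of the local zeta integrals. It is justified by the gauge estimates for Whittaker functions and the moderate growth of $\varphi'$. The integral converges for all $s$ by Proposition \ref{P:rational}, and at $s=\half$ we obtain
\[
\int_{H(\Q)\backslash H(\A)}\varphi\varphi'\,dh=\lambda(v\otimes v')\,\cL(\tau,\eta)\,\Lambda(Tf,f').
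\]
Apply this to the coefficients of $\xi$ and $\xi'$, with the Haar measure on $H(\R)$ that corresponds to the volume form of \S\,\ref{SS:arch}. The result is
\[
\cP(Tf,f')=z_\infty\,\cL(\tau,\eta)\,\Lambda(Tf,f').
\]

The same formula holds for $(Tf)^\sigma$ and $f'^\sigma$, with the same $z_\infty$. Substitute both formulas into Proposition \ref{P:rational}, use \eqref{E:Lambda}, and cancel $\sigma(\Lambda(Tf,f'))$. This gives the theorem with $\alpha(\tau)=\alpha_0(\tau)\,z_\infty/\sigma(z_\infty)$.
\end{proof}

\subsection{Filling the gaps}

The auxiliary representations that we need have rank at most two.

\begin{lemma}\label{L:aux}
Suppose given a finite set $S$ of primes, finitely many isobaric representations unramified at $S$, and finitely many segments $\Delta$. There are cuspidal representations $\rho_\Delta$, unramified at $S$ and with archimedean components $D_\Delta$, with the following property. For $p\in S$, no Satake parameter of a $\rho_\Delta$ at $p$ is $p^{\pm1/2}$ times a Satake parameter of another $\rho_{\Delta'}$ or of one of the given representations.
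\end{lemma}

\begin{proof}
We choose the $\rho_\Delta$ one at a time. There are newforms of every weight at least $2$, and Dirichlet characters of either parity, of level prime to $S$. A twist by a power of $\nu$ gives the required archimedean component. Now twist by a faithful character $\chi$ of $(\Z/q\Z)^\times/\{\pm1\}$, where $q$ is a large prime. For $p\in S$, the order of $\chi(p)$ tends to infinity with $q$. So for large $q$ it avoids the finitely many forbidden values.
\end{proof}

Call a nested representation \emph{well spaced} if all its segments have the same centre and any two of its endpoints are at distance at least $2$. For algebraic representations this restates assumptions (2) and (3) of Theorem \ref{T:main}. The property passes to blocks, to contragredients, and to twists by $\nu^{1/2}$.

\begin{prop}\label{P:padding}
Let $\tau_1,\tau_2,\eta_1,\eta_2$ be well-spaced nested automorphic representations with $\tau_{1,\infty}=\tau_{2,\infty}$ and $\eta_{1,\infty}=\eta_{2,\infty}$. Suppose that the four pairs $(\tau_i,\eta_j)$ are critical and are separated at a common prime $p$. Then there are $\alpha_i,\beta_j\in\C^\times$ such that
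\begin{equation}\label{E:goal}
\sigma\big(\cL(\tau_i,\eta_j)\big)=\alpha_i\,\beta_j\,\cL(\tau_i^\sigma,\eta_j^\sigma),\qquad i,j\in\{1,2\}.
\end{equation}
\end{prop}

\begin{proof}
Colour the segments of the $\tau_i$ red and those of the $\eta_j$ blue, and let $c$ and $c'$ be their respective centres. Choose $\epsilon=\pm1$ with $\epsilon c'\leq\epsilon c$. We add the following segments to the chain.
\begin{itemize}
\item[(a)] If two consecutive segments are red and the inner one is $[x,y]$, add the blue segment $[x-1,y+1]+\frac\epsilon2$.
\item[(b)] If two consecutive segments are blue and the inner one is $[x,y]$, or if the outermost segment $[x,y]$ is blue, add the red segment $[x-1,y+1]-\frac\epsilon2$.
\item[(c)] If the innermost segment is not a point, add a point of the other colour inside it, at distance $\half$ from an endpoint. Put it on the side $\epsilon$ of the centre if the point is blue, and on the side $-\epsilon$ if it is red.
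\end{itemize}
The original endpoints of each colour are at distance at least $2$. So the result is again a chain, and the point in (c) is not the centre of the segment containing it. The colours now alternate, the outermost segment is red, and the innermost is a point. Hence the red and blue endpoints are interlaced.

Apply Lemma \ref{L:aux} to the new segments, to $S=\{p\}$, and to the four given representations. Let $A$ and $B$ be the isobaric sums, possibly empty, of the red and of the blue $\rho_\Delta$. The four pairs $(\tau_i\boxplus A,\eta_j\boxplus B)$ are separated at $p$ and have the same interlaced archimedean components. So Theorem \ref{T:RS} applies to
\[
\cL(\tau_i\boxplus A,\eta_j\boxplus B)=\cL(\tau_i,\eta_j)\,\cL(\tau_i,B)\,\cL(A,\eta_j)\,\cL(A,B).
\]
By construction, $\epsilon\,c(\rho)<\epsilon c'\leq\epsilon c<\epsilon\,c(\rho')$ for all blocks $\rho$ of $A$ and $\rho'$ of $B$. Hence the ratio $R$ is defined for each of the last three factors, and \eqref{E:goal} holds with
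\[
\alpha_i=\frac{\alpha(\tau_i\boxplus A)}{R(\tau_i,B)\,R(A,B)},\qquad
\beta_j=\frac{\beta(\eta_j\boxplus B)}{R(A,\eta_j)}.\qedhere
\]
\end{proof}

\subsection{The main theorem}

It remains to dispose of the separation hypothesis.

\begin{proof}[Proof of Theorem \ref{T:main}]
Put
\[
\tau_1=\Sigma\nu^{m_0-1/2},\qquad\tau_2=\Sigma'\nu^{m_0-1/2},\qquad\eta_1=\Pi^\vee,\qquad\eta_2=\Pi'^\vee .
\]
These representations are nested and well spaced. The endpoints of $\tau_i$ lie in $\frac{n'}{2}+\Z$ and those of $\eta_j$ in $\frac{n'-1}{2}+\Z$. So the pairs $(\tau_i,\eta_j)$ are critical by Lemma \ref{L:critical}(1).

The four archimedean factors in the cross ratio are equal, finite and non-zero, so they cancel. It therefore suffices to prove \eqref{E:goal}. That identity shows that the conjugate denominator is non-zero, and the constants $\alpha_i$ and $\beta_j$ cancel from the cross ratio. Let $c$ be the centre of the $\tau_i$ and $c'$ that of the $\eta_j$.

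\smallskip
\emph{Case 1: $|c-c'|\neq\half$.} Let $p$ be any prime at which all four representations are unramified. By \cite[Corollary 2.5]{JS1}, the elements of $S_p(\eta_j)$ have absolute value strictly between $p^{-c'-1/2}$ and $p^{-c'+1/2}$. For a block $\pi$ of $\tau_i$, the absolute values of the elements of $S_p(\pi\nu^{\pm1/2})$ have geometric mean $p^{-c\mp1/2}$. This lies outside that open interval, because $c\pm\half-c'$ is a non-zero element of $\half\Z$. So the four pairs are separated at $p$, and Proposition \ref{P:padding} applies.

\smallskip
\emph{Case 2: $|c-c'|=\half$.} Here $c\neq c'$, so all the ratios $R$ below are defined and we can work block by block. Let $\pi$ be a block of $\tau_1$ or $\tau_2$, and let $\pi'$ be a block of $\eta_1$ or $\eta_2$. There is a prime $p=p(\pi,\pi')$, unramified for all four representations, such that
\[
S_p(\pi\nu^{1/2})\neq S_p(\pi')\quad\text{and}\quad S_p(\pi\nu^{-1/2})\neq S_p(\pi').
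\]
Indeed, for one sign the centres differ, so the inequality holds at every unramified prime. For the other sign it holds at infinitely many primes, by strong multiplicity one.

Apply Lemma \ref{L:aux} to the set of these primes, to the four representations, and to all the segments of $\tau_{1,\infty}$ and $\eta_{1,\infty}$. For a block $\pi$, let $\pi^\flat$ be the sum of the $\rho_\Delta$ over the segments of $\pi$, so that $\pi^\flat_\infty=\pi_\infty$. Define $\pi'^\flat$ in the same way. We claim that
\begin{equation}\label{E:blocks}
R(\pi,\pi')=\frac{R(\pi,\pi'^\flat)\,R(\pi^\flat,\pi')}{R(\pi^\flat,\pi'^\flat)} .
\end{equation}
By the symmetry $R(\tau,\eta)=R(\eta^\vee,\tau^\vee)$, we may assume that the rank of $\pi$ is at least that of $\pi'$. An inclusion $S_p(\pi\nu^{\pm1/2})\subset S_p(\pi')$ would then be an equality, so $(\pi,\pi')$ is separated at $p(\pi,\pi')$. The other three pairs are separated there by the choice of the $\rho_\Delta$. Proposition \ref{P:padding}, applied to $\pi,\pi^\flat,\pi',\pi'^\flat$, gives \eqref{E:blocks}.

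The sum $\tau^\flat$ of the $\pi^\flat$ over the blocks of $\tau_i$ does not depend on $i$, and the analogous sum $\eta^\flat$ does not depend on $j$. Multiplying \eqref{E:blocks} over the blocks of $\tau_i$ and $\eta_j$, we obtain
\[
R(\tau_i,\eta_j)=\frac{R(\tau_i,\eta^\flat)}{R(\tau^\flat,\eta^\flat)}\cdot R(\tau^\flat,\eta_j),
\]
which is \eqref{E:goal}.
\end{proof}

\end{document}
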